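\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\gc}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\title{\bf Decoding Errors and Erasures in Subspace Codes by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given that the Reed-Solomon-like subspace codes of K\"otter and Kschischang are nearly optimal and can be decoded up to half their minimum distance in quadratic time. The decoder repeats a single elimination step on two polynomials. It is observed that this step acts invertibly on their linear terms. This observation shows both that the resulting equation is nontrivial and that the message can be read from it by forward substitution. No monomial order, minimality argument or polynomial division is used. Separately, the minimality theorem for the original interpolation procedure is derived in a few lines by counting common zeros.
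\end{abstract}

\section{Introduction}

A network that forwards random linear combinations of its packets scrambles the packets but preserves their span. K\"otter and Kschischang \cite{KK} therefore proposed to let a subspace carry the message, and to regard lost and corrupted packets as dimensions removed from it or added to it. Their main result concerns a family of codes taken from \cite{WXS} and based on those of Delsarte and Gabidulin \cite{De,Ga}. For $1\le k\le\ell\le m$, the code consists of $q^{mk}$ subspaces of dimension $\ell$ in $\F_q^{\ell+m}$. It has minimum distance $2(\ell-k+1)$, its size is within a factor of $4$ of the largest possible, and any $\rho$ erasures and $t$ errors with $\rho+t<\ell-k+1$ can be corrected with $O((\ell+m)^2)$ operations in $\F_{q^m}$ \cite[Thm.~14 and Sec.~5.3]{KK}. In this paper we give a simpler proof of all of these statements.

The difficulty lies in the decoder. In the manner of Welch and Berlekamp \cite{WB,GS}, one finds a nonzero polynomial $P(x,y)$ of low degree that vanishes on the received space, and then solves $P(x,f(x))\equiv0$ for the message $f$. To do this in quadratic time, \cite{KK} builds two polynomials point by point and proves by a case analysis that they remain minimal in a monomial order. A dimension count then bounds the minimal degree, and a noncommutative division yields $f$. Xie, Yan and Suter \cite{XYS} generalize this minimality proof, and Horlemann-Trautmann and Kuijper \cite{HK} treat Gabidulin codes through minimal bases of modules. Other approaches use a reduction to rank-metric decoding with side information \cite{SKK}, or the linearized Euclidean algorithm \cite{WAS}. Subquadratic decoders are also known \cite{BJPR}; we make no claim to improve on their speed.

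The work closest to ours is the decoder for Gabidulin codes of Loidreau \cite{Lo}, in the form given by Augot, Loidreau and Robert \cite[Sec.~4]{ALR}. It also avoids minimality, and we borrow from it the ideas of storing the values of the two polynomials and of searching for the next point to process. It starts from an annihilator and a Lagrange polynomial on $k$ independent evaluation points, distinguishes two types of update, follows the degrees of four polynomials, and ends with a division. Erasures are handled by a preliminary reduction. Up to scalars, our update formulas are those of \cite{Lo,KK}, and pivoting by degree counters is familiar from Pad\'e approximation \cite{BL}. Solving for $f$ by substitution is mentioned in \cite{KK} and developed in \cite{WZ}.

Our contribution is the correctness argument, together with the reduced form of the algorithm that it permits. We start from the pair $(x,y)$ and apply one update rule, the same for errors and erasures. Earlier proofs control the \emph{highest} terms of the polynomials, which can cancel. We follow the \emph{linear} terms, on which the update is an ordinary invertible row operation. Consequently $P$ cannot be zero, and the equations for $f$ are triangular with a nonzero diagonal. For the degrees, a crude upper bound is then enough. We have not found this argument in the literature.

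Section~\ref{sec:channel} fixes the channel model, and Section~\ref{sec:bound} proves the Singleton bound. Section~\ref{sec:RS} contains the main result, Theorems~\ref{thm:code} and~\ref{thm:decode}. Its last subsection, on which nothing else depends, gives a short proof of the minimality theorem \cite[Thm.~16]{KK} for the original procedure. No result of the cited papers is assumed.

\section{The Operator Channel}
\label{sec:channel}

Let $W$ be a vector space of dimension $N$ over $\F_q$. The input $V$ and the output $U$ of the operator channel are subspaces of $W$. The channel has made $\rho=\dim V-\dim(U\cap V)$ \emph{erasures} and $t=\dim U-\dim(U\cap V)$ \emph{errors}, and the \emph{distance} between the two spaces is
\[
d(U,V)=\rho+t=\dim U+\dim V-2\dim(U\cap V).
\]
A set $\C$ of $\ell$-dimensional subspaces of $W$ with minimum distance $D$ is called a code of type $[N,\ell,\log_q|\C|,D]$. Note that $D\ge2(\ell-k+1)$ exactly when distinct codewords meet in dimension less than $k$.

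\section{A Bound on Codes}
\label{sec:bound}

Write $\gc nk$ for the number of $k$-dimensional subspaces of $\F_q^n$. For $\ell\le m$, the next theorem is the Singleton bound of \cite[Thm.~9]{KK}. The proof performs all the puncturings used there at once.

\begin{thm}\label{thm:singleton}
Let $1\le k\le\ell$ and $N=\ell+m$. A code of $\ell$-dimensional subspaces of $W$ with minimum distance at least $2(\ell-k+1)$ has at most $\gc{m+k}{k}<4q^{mk}$ codewords.
\end{thm}

\begin{proof}
Fix a subspace $W'\subseteq W$ of dimension $m+k$. Every codeword contains a $k$-dimensional subspace of $W'$, and no two codewords contain the same one. This gives the first bound. For the second,
\[
\gc{m+k}{k}=\prod_{i=1}^k\frac{q^{m+i}-1}{q^i-1}<\frac{q^{mk}}{\prod_{i=1}^k(1-2^{-i})},
\]
and the last denominator is at least $\frac12\bigl(1-\sum_{i=2}^k2^{-i}\bigr)>\frac14$.
\end{proof}

\section{The Reed-Solomon-like Codes and Their Decoding}
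\label{sec:RS}

\subsection{Linearized Polynomials}

Let $\F=\F_{q^m}$, and abbreviate $x^{q^i}$ to $x^{[i]}$. A polynomial is \emph{linearized} if it has the form
\begin{equation}\label{eq:P}
P(x,y)=\sum_{i\ge0}\bigl(v_ix^{[i]}+w_iy^{[i]}\bigr),\qquad v_i,w_i\in\F.
\end{equation}
Such a polynomial defines an $\F_q$-linear map $\F^2\to\F$, so its zeros form an $\F_q$-subspace. We call $(v_0,w_0)\in\F^2$ the \emph{linear part} of $P$. The power $P^q$ is again linearized: its coefficients are the $q$th powers of those of $P$, moved up one place. In particular, \emph{the linear part of $P^q$ is zero}.

Dimensions are taken over $\F_q$ unless stated otherwise. An \emph{operation} is an addition, subtraction, multiplication, division or $q$th power in $\F$, as is usual for these codes \cite[Sec.~II]{BJPR}.

\subsection{Code Construction}

Let $1\le k\le\ell\le m$, let $A\subseteq\F$ be a subspace of dimension $\ell$, and let $W=A\times\F$. A \emph{message} is a polynomial $f(x)=\sum_{n=0}^{k-1}u_nx^{[n]}$ with $u_n\in\F$. Its codeword is the graph
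\[
V_f=\{(x,f(x)):x\in A\},
\]
and $\C$ denotes the set of these codewords.

\begin{thm}\label{thm:code}
The code $\C$ has type $[\ell+m,\ell,mk,2(\ell-k+1)]$. Every code of $\ell$-dimensional subspaces of $W$ with at least this minimum distance has fewer than $4|\C|$ codewords.
\end{thm}

\begin{proof}
If $f\ne g$, the points of $V_f\cap V_g$ correspond to the roots of $f-g$ in $A$, of which there are at most $q^{k-1}$. Hence $\dim(V_f\cap V_g)\le k-1<\ell$. The $q^{mk}$ codewords are thus distinct, and their distances are at least $2(\ell-k+1)$. Vanishing at $k-1$ independent points of $A$ imposes $k-1$ homogeneous linear conditions on the $k$ coefficients of $f$. A nonzero solution has $\dim(V_f\cap V_0)=k-1$, so the bound is attained. The last claim is Theorem~\ref{thm:singleton}.
\end{proof}

\subsection{Decoding}

The receiver holds an arbitrary basis $z_i=(x_i,y_i)$, $i=1,\dots,r$, of a subspace $U\subseteq W$. The $x_i$ need not be independent. The decoder maintains two linearized polynomials $P$ and $R$, with integer counters $a$ and $b$. Assignments are carried out in the order written.

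\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\>{\tt procedure Decode}$(z_1,\dots,z_r)$\\
\>\>$(P,a):=(x,0)$;\quad $(R,b):=(y,k-1)$\\
\>\>{\tt while} there is an $i$ with $P(z_i)\ne0$ {\tt do}\\
\>\>\>$P:=P/P(z_i)$;\quad $R:=R-R(z_i)P$;\quad $P:=P^q-P$;\quad $a:=a+1$\\
\>\>\>{\tt if} $a>b$ {\tt then} exchange $(P,a)$ and $(R,b)$\\
\>\>{\tt endwhile}\\
\>\>write $P$ as in (\ref{eq:P}); {\tt if} $w_0=0$ {\tt then return} ``failure''\\
\>\>{\tt for} $n=0$ {\tt to} $k-1$ {\tt do}\quad $\hat u_n:=-w_0^{-1}\bigl(v_n+\sum_{i=1}^nw_i\hat u_{n-i}^{[i]}\bigr)$\\
\>\>$\hat f:=\sum_{n<k}\hat u_nx^{[n]}$\\
\>\>{\tt if} $d(U,V_{\hat f})\le\ell-k$ {\tt then return} $\hat f$ {\tt else return} ``failure''
\end{tabbing}

\begin{lem}\label{lem:loop}
After $j$ passes through the {\tt while} loop, $a\le b$, $a+b=j+k-1$, and:
\begin{enumerate}
\item[(i)] the common zeros of $P$ and $R$ in $U$ form a space of dimension at least $j$;
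\item[(ii)] for every message $f$, $\deg P(x,f(x))\le q^a$ and $\deg R(x,f(x))\le q^b$;
\item[(iii)] the linear parts of $P$ and $R$ are linearly independent over $\F$.
\end{enumerate}
\end{lem}

\begin{proof}
All claims hold for $j=0$, and each pass clearly maintains those on the counters.

(i) A pass keeps every common zero. It also makes $z_i$ a new one, since $P(z_i)=1$ after the scaling.

(ii) Subtracting a multiple of $P$ preserves the bound for $R$, because $a\le b$. Replacing $P$ by $P^q-P$ multiplies the bound for $P$ by $q$.

(iii) The three assignments scale the first linear part by a nonzero constant, subtract a multiple of it from the second, and negate the first. These steps, and the exchange, are invertible.
\end{proof}

\begin{thm}\label{thm:decode}
If a message $f$ satisfies $d(U,V_f)<\ell-k+1$, then {\tt Decode} returns $f$. If no message does, it returns ``failure.'' In either case it uses $O(r^2+k^2)$, and hence $O((\ell+m)^2)$, operations.
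\end{thm}

\begin{proof}
By (i), the loop ends after at most $r$ passes. At that point $P$ vanishes on $U$, and $2a\le a+b<r+k$.

Let $s=\dim(U\cap V_f)$. The hypothesis $r+\ell-2s\le\ell-k$ says that $2s\ge r+k$, so $s>a$. The first coordinates of the points of $U\cap V_f$ are $q^s$ distinct roots of $P(x,f(x))$, whose degree is at most $q^a$ by (ii). Therefore $P(x,f(x))\equiv0$. Its coefficient of $x^{[n]}$ gives
\begin{equation}\label{eq:tri}
v_n+w_0u_n+\sum_{i=1}^nw_iu_{n-i}^{[i]}=0,\qquad 0\le n<k.
\end{equation}
In particular $v_0=-w_0u_0$. Since $(v_0,w_0)\ne(0,0)$ by (iii), we have $w_0\ne0$. Now (\ref{eq:tri}) gives $\hat u_n=u_n$ for $n=0,1,\dots,k-1$ in turn, and $f$ is returned. The claim about failure is ensured by the last line of the procedure.

It remains to count operations. Store $P$ and $R$ by their coefficients, at most $2(r+1)$ each, together with their values at $z_1,\dots,z_r$. A pass updates both lists with $O(r)$ operations, so the loop costs $O(r^2)$. Computing the $\hat u_n$ and the required powers $\hat u_n^{[i]}$ costs $O(k^2)$.

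For the last line, compute $e_i=y_i-\hat f(x_i)$ with $O(rk)$ operations. The map $(x,y)\mapsto y-\hat f(x)$ on $U$ has kernel $U\cap V_{\hat f}$, so $d(U,V_{\hat f})=\ell-r+2t$, where $t$ is the dimension of the span of the $e_i$. To find $t$, choose a nonzero entry $c$ of this list and apply $e\mapsto(e/c)^q-e/c$ to every entry. This linear map has kernel $\F_qc$, so the dimension drops by exactly one. The list becomes zero after exactly $t\le r$ such steps, at a cost of $O(r^2)$.
\end{proof}

The output does not depend on $f$, so at most one message satisfies the hypothesis, and its codeword is the one nearest to $U$. Thus {\tt Decode} is a minimum distance decoder whenever $\rho+t<\ell-k+1$. This completes the proof of the main result.

\begin{exam}
Take $q=2$, $\ell=m=3$, $k=1$, and $\F=\F_2(\omega)$ with $\omega^3=\omega+1$. Suppose that $f(x)=\omega x$ is sent and that $(1,0)$, $(\omega,\omega^2)$, $(\omega^2,\omega^3)$ are received, so that $\rho=t=1$. Using the points in this order, the three passes end with
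\[
P=y,\qquad P=\omega^3y^2+\omega^5y,\qquad P=x^2+x+\omega^5y^2+\omega^6y.
\]
The final linear part is $(1,\omega^6)$, which gives $\hat u_0=\omega^{-6}=\omega$.
\end{exam}

\subsection{Minimality of the Original Procedure}

The interpolation procedure of \cite{KK} takes the points in a prescribed order, and its correctness was proved there through a minimality theorem. We did not need that theorem, but it too has a short proof.

Order the monomials $x^iy^j$ of $\F[x,y]$ by the weight $i+q^{k-1}j$, and for equal weights by $j$. This is a well-ordering $\prec$ compatible with multiplication. It has $x^{[a]}\prec y^{[b]}$ exactly when $a\le b+k-1$, and so extends the order used in \cite{KK}. Write $\lt(g)$ for the largest monomial of $g$. The following lemma is a special case of the footprint bound \cite{GH}; we include the standard proof.

\begin{lem}\label{lem:zeros}
If $\lt(g)=x^{[a]}$ and $\lt(h)=y^{[b]}$, then $g$ and $h$ have at most $q^{a+b}$ common zeros in $\F^2$.
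\end{lem}

\begin{proof}
Let $Z$ be the set of common zeros. As $Z$ is finite, the monomials span the $\F$-space of functions $Z\to\F$, whose dimension is $|Z|$. On $Z$, any monomial divisible by $x^{[a]}$ or by $y^{[b]}$ agrees with a combination of smaller monomials. By induction, the $q^{a+b}$ monomials $x^iy^j$ with $i<q^a$ and $j<q^b$ already span the space.
\end{proof}

Procedure {\tt Interpolate} of \cite{KK} starts with $f_0=x$ and $f_1=y$, and treats $z=z_1,\dots,z_r$ as follows. Among those of $f_0,f_1$ that do not vanish at $z$, let $g$ be the one with the smaller leading monomial. (We will see that they never both vanish.) Let $h$ be the other member of the pair. If $h(z)\ne0$, then $h$ is replaced by $h(z)g-g(z)h$, up to sign. Then $g$ is replaced by $g^q-g(z)^{q-1}g$.

\begin{thm}\label{thm:minimal}
The final $f_0$ and $f_1$ vanish on $U$, and their leading monomials are powers of $x$ and of $y$, respectively. Each has the smallest leading monomial of its kind among the nonzero linearized polynomials that vanish on $U$.
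\end{thm}

\begin{proof}
We claim that after $j$ steps both polynomials vanish on the span $U_j$ of $z_1,\dots,z_j$, and that $\lt(f_0)=x^{[a]}$ and $\lt(f_1)=y^{[b]}$ with $a+b=j$. This is true for $j=0$. If it is true for some $j<r$, then by Lemma~\ref{lem:zeros} there are no common zeros outside $U_j$, so $g$ is defined at $z_{j+1}$. The step adds $z_{j+1}$ to the common zeros and raises $\lt(g)$ to the $q$th power. It preserves $\lt(h)$, since $h$ changes only when $\lt(g)\prec\lt(h)$. The claim follows.

At the end $a+b=r$. If $Q$ vanishes on $U$ and $\lt(Q)=x^{[a']}$, then Lemma~\ref{lem:zeros}, applied to $Q$ and $f_1$, gives $a'+b\ge r$. Hence $a'\ge a$. The argument for $y$ is symmetric.
\end{proof}

\section{Conclusions}

We have reproved the parameters, the near-optimality and the quadratic-time decodability of the codes of K\"otter and Kschischang, for all $k\le\ell\le m$ and all received spaces. The decoding proof rests on three facts about one elimination step: it gains a common zero, it adds one to the sum of two degree counters, and it is invertible on linear parts. Minimality of the interpolation polynomials plays no role in it. Where minimality is wanted for its own sake, it follows from the number of common zeros of two polynomials.

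\end{document}
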